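# The dominance condition for general linear groups in the Verlinde category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest weights of the simple representations of $GL(X)$ for every object $X$ of the Verlinde category $\mathrm{Ver}_p$. The parametrisation in the literature fails as soon as a non-invertible simple object occurs twice in $X$, because it lists highest weights that do not occur. The correct condition is that a rectangular cylindric partition can be inserted between neighbouring components of the weight belonging to isomorphic summands. We deduce the Steinberg tensor product theorem with the correct restricted weights, and we classify the simple polynomial representations.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic $p\ge3$. (For $p=2$, $\mathrm{Ver}_p$ is the category of vector spaces.) Let $L_1=\mathbf 1,L_2,\dots,L_{p-1}$ be the simple objects of $\mathrm{Ver}_p$. Write
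$$X=X_1\oplus\dots\oplus X_n,\qquad X_j=L_{m_j},$$
with isomorphic summands adjacent, and let $n_m$ be the multiplicity of $L_m$. Put
$$G=GL(X),\qquad \mathfrak g=X\otimes X^*,\qquad G_0=\prod_m GL_{n_m},\qquad T=\prod_j GL(X_j).$$
Let $U$ and $U^-$ be the upper and lower unitriangular subgroups.

The fundamental group $\pi$ of $\mathrm{Ver}_p$ has a natural map $\varepsilon:\pi\to T\subset G$. As in [V], a *representation* is a module of finite length in $\mathrm{Ver}_p$ on which the action of $\pi$ through $\varepsilon$ is the canonical one.

The simple representations $V_\lambda$ of $GL(L_m)$ are indexed by
$$P_m=\{\lambda\in\mathbb Z^m:\ \lambda_1\ge\dots\ge\lambda_m\ge\lambda_1-(p-m)\}.$$
Those of $T$ are the products $V_{\boldsymbol\lambda}=V_{\lambda^1}\boxtimes\dots\boxtimes V_{\lambda^n}$, indexed by *weights* $\boldsymbol\lambda\in\prod_jP_{m_j}$. The torus $\mathbb G_m^n\subset T$ acts on $V_{\boldsymbol\lambda}$ with *multidegree* $(|\lambda^1|,\dots,|\lambda^n|)$, where $|\lambda|=\lambda_1+\dots+\lambda_m$.

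A simple representation $M$ of $G$ is determined by its highest weight $\boldsymbol\lambda$, defined by $M^U\cong V_{\boldsymbol\lambda}$. We write $M=L(\boldsymbol\lambda)$ and call $\boldsymbol\lambda$ *integrable*. The classification problem is to find the integrable weights.

### Previous results

Venkatesh [V] described the representations of $GL(L_m)$, set up highest weight theory, and reduced the classification to the case $X=L_m^{\oplus n}$. His main theorem, through the construction in [V, §5], asserts that in this case $\boldsymbol\lambda$ is integrable if and only if
$$|\lambda^1|\ge\dots\ge|\lambda^n|.\tag{1}$$
Kannan [K] stated a Steinberg tensor product theorem in terms of this parametrisation, extending Kujawa's theorem for supergroups [Ku].

Utiralova [U] analysed $GL(L_m\oplus L_{m'})$ for $m\ne m'$ and determined how highest weights change when the summands of $X$ are reordered.

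Simple polynomial representations were classified for supergroups by Donkin [D] and Brundan–Kujawa [BK]. Coulembier [C] developed their general theory in tensor categories, and Coulembier–Hu [CH] treated $\mathrm{Ver}_4^+$.

### Condition (1) is not sufficient

Let $2\le m\le p-2$, $X=L_m\oplus L_m$ and $\alpha=(1,0,\dots,0,-1)$. The weight $(\alpha,0)$ satisfies (1). Suppose that $M=L(\alpha,0)$ exists.

The multidegrees of $M$ have the form $(-a,a)$ with $a\ge0$. They are permuted by the element of $GL_2(\Bbbk)\subset G(\Bbbk)$ that swaps the two summands. Hence only $a=0$ occurs, and $M=V_\alpha\boxtimes\mathbf 1$ as a representation of $T$. The same element then gives $V_\alpha\boxtimes\mathbf 1\cong\mathbf 1\boxtimes V_\alpha$, which is false.

The gap in [V, §5] is the claim that the maximal submodule of the $GL_n$-Verma module generates a proper submodule of the $G$-Verma module. The Lie algebra of $U$ has non-trivial simple summands, and these can carry that submodule back to the highest weight space.

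### New results

For $\alpha,\beta\in P_m$ define
$$\alpha\rhd\beta\iff \alpha_m\ge\beta_1,\ \text{ or }\ \alpha_r-\beta_{r+1}\ge p-m\ \text{ for some }1\le r<m.$$

**Theorem A.** *A weight $\boldsymbol\lambda$ is integrable if and only if $\lambda^j\rhd\lambda^{j+1}$ whenever $m_j=m_{j+1}$.*

For example, let $p=5$ and $X=L_2\oplus L_2$. Then $((a,b),(c,d))$ is integrable exactly when $b\ge c$ or $a-d\ge3$. Condition (1) only asks for $a+b\ge c+d$.

Define a bijection $\chi$ of $P_m$, raising degrees by $p$, by
$$\chi\alpha=(\alpha_m+p-m+1,\ \alpha_1+1,\dots,\alpha_{m-1}+1).$$
For $\nu\in\mathbb Z^n$ put $\chi^\nu\boldsymbol\lambda=(\chi^{\nu_j}\lambda^j)_j$. Call an integrable weight *restricted* if $\chi^{-1}\lambda^j\rhd\lambda^{j+1}$ fails for every $j$ with $m_j=m_{j+1}$. For a dominant weight $\nu$ of $G_0$, let $E(\nu)$ be the simple $G_0$-module and $E(\nu)^{[1]}$ its Frobenius pullback to $G$, defined in §6.

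**Theorem B.**

(a) *Every integrable weight has the form $\chi^\nu\boldsymbol\lambda$ with $\boldsymbol\lambda$ restricted and $\nu$ dominant for $G_0$. For all such $\boldsymbol\lambda$ and $\nu$,*
$$L(\chi^\nu\boldsymbol\lambda)\cong L(\boldsymbol\lambda)\otimes E(\nu)^{[1]}.$$

(b) *$L(\boldsymbol\lambda)$ is simple over $\mathfrak g$ if and only if $\boldsymbol\lambda$ is restricted.*

This corrects the statement in [K], where restrictedness is a condition on the multidegree. For instance, if $2\le m\le p-2$, the weight $((p-m,\dots,p-m),0)$ of $GL(L_m^{\oplus2})$ is restricted, although its multidegree $(m(p-m),0)$ is not $p$-restricted.

A representation is *polynomial* if its matrix coefficients lie in $S(\mathfrak g^*)\subset\mathcal O(G)$.

**Theorem C.**

(a) *A simple representation is polynomial if and only if the following holds for each $m$ with $n_m>0$: when the copies of $L_m$ are placed last, the last component of its highest weight has non-negative entries.*

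(b) *There is a set $\mathcal B$ of exactly $\prod_m\binom pm^{n_m}$ restricted weights such that the simple polynomial representations are, without repetition, the $L(\boldsymbol\lambda)\otimes E(\nu)^{[1]}$ with $\boldsymbol\lambda\in\mathcal B$ and $\nu\in\mathbb Z_{\ge0}^n$ dominant for $G_0$.*

(c) *Suppose that the copies of $L_1$ come first and $n_1\ge d\ge1$. Then the simple polynomial representations of degree $d$ are exactly those of highest weight*
$$(\tau;\ \chi^{\nu^{(2)}}\mathbf 0;\ \dots;\ \chi^{\nu^{(p-1)}}\mathbf 0),$$
*where $\tau$ and the $\nu^{(m)}$ are partitions, $\nu^{(m)}$ has at most $n_m$ parts, and $|\tau|+p\sum_m|\nu^{(m)}|=d$.*

### Inputs and credit

Besides standard facts on tensor categories and ordinary reductive groups [J], we use two results. Neither depends on [V, §5].

**(F1)** [EOV, Prop. 2.4]. For $m\ge2$ and $k>p-m$ we have $S^k(L_m)=0$.

**(F2)** [V, §4], [U, Thm. 5.5 and §1]. Let $\mathrm{Ver}_p(GL_m)$ be the semisimplification of the category of tilting $GL_m$-modules. There is a symmetric tensor equivalence $\mathrm{Ver}_p(GL_m)\simeq\operatorname{Rep}GL(L_m)$ taking the standard module to the tautological representation $V$. The simple object $V_\lambda$ is the image of the Weyl module $\Delta(\lambda)$. For a product of groups $GL(L_m)$, the representation category is the Deligne product of these categories; in particular it is semisimple.

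Section 3 reproves the parts of the highest weight theory of [V] that we need. The periodic sequences of §2 come from the theory of cylindric partitions [GK]. Casimir eigenvalues are used as in the theory of translation functors, developed for these groups in [U]. The relation $\rhd$ was suggested by the energy condition on normally ordered wedges in [KMPY]. The proof of Theorem B adapts the classical Clifford-theoretic argument; compare [CPS].

## 2. The group $GL(L_m)$

Extend each $\lambda\in P_m$ to a sequence $(\lambda_r)_{r\in\mathbb Z}$ by
$$\lambda_{r+m}=\lambda_r-(p-m).$$
This identifies $P_m$ with the set of non-increasing integer sequences with this periodicity. Write $\varnothing$ for the sequence extending $(0,\dots,0)$, and $\lambda\ge\mu$ if $\lambda_r\ge\mu_r$ for all $r$.

Let $e_s$ be the indicator function of $s+m\mathbb Z$. Call $s$ *addable* for $\lambda$ if $\lambda+e_s\in P_m$, equivalently if $\lambda_{s-1}>\lambda_s$. Call $r$ *removable* if $\lambda-e_r\in P_m$.

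Define commuting order automorphisms of $P_m$ by
$$(\delta\lambda)_r=\lambda_r+1,\qquad(\psi\lambda)_r=\lambda_{r-1}.$$
They raise degrees by $m$ and $p-m$ respectively, and they satisfy $\psi^m=\delta^{p-m}$ and $\chi=\delta\psi$. Since $\gcd(m,p-m)=1$, the degree shift identifies the group $\Gamma=\langle\delta,\psi\rangle$ with $\mathbb Z$.

A *rectangle* is an element of $P_m$ with $m$ consecutive equal entries. The sequence $\delta^a\psi^b\varnothing$ equals $a$ in positions $b+1,\dots,b+m$. So the rectangles form the orbit $\Gamma\varnothing$, and there is exactly one of each degree. We have
$$\lambda\rhd\mu\iff\lambda_{r+m-1}\ge\mu_r\text{ for some }r\iff\lambda\ge\rho\ge\mu\text{ for some rectangle }\rho.\tag{2}$$
The first equivalence is the definition, read for $r=1,\dots,m$. For the second, if $\rho$ equals $c$ on $[r,r+m-1]$, then $\lambda\ge\rho\ge\mu$ means $\lambda_{r+m-1}\ge c\ge\mu_r$. In particular, $\rhd$ is $\Gamma$-invariant and $\lambda\rhd\mu$ implies $|\lambda|\ge|\mu|$.

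We recall the fusion Pieri rules
$$V_\lambda\otimes\Lambda^kV=\bigoplus_{\substack{I\subset\{1,\dots,m\},\ |I|=k\\ \lambda+e_I\in P_m}}V_{\lambda+e_I},\qquad V_\lambda\otimes V^*=\bigoplus_{\substack{1\le r\le m\\ \text{removable}}}V_{\lambda-e_r},\tag{3}$$
where $0\le k<p$ and $e_I=\sum_{i\in I}e_i$. They follow from the classical rules. Indeed, all Weyl factors of the classical tensor products lie in the closed fundamental alcove, so they are simple and tilting, and those on the wall are negligible.

**Lemma 2.1.**

(a) *For $\gamma\in\Gamma$ we have $V_{\gamma\varnothing}\otimes V_\lambda\cong V_{\gamma\lambda}$. The object $V_\lambda$ is invertible if and only if $\lambda$ is a rectangle.*

(b) *If $\lambda\ge\mu$, then $\lambda$ is obtained from $\mu$ by successively adding vectors $e_s$ without leaving $P_m$.*

(c) *Let $m\ge2$ and $k\ge0$. If $\lambda$ and $\lambda+ke_s$ lie in $P_m$, then $k\le p-m$ and $V_{\lambda+ke_s}\subset V_\lambda\otimes S^kV$.*

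*Proof.* (a) The Grothendieck ring is generated by the classes of $\Lambda^kV$, $k\le m$, and the inverse of $[\Lambda^mV]$. By (3), the map $[V_\lambda]\mapsto[V_{\gamma\lambda}]$ commutes with multiplication by these classes. It is therefore multiplication by $[V_{\gamma\varnothing}]$. This also shows that rectangles give invertible objects. Conversely, if $V_\lambda$ is invertible, then $V_\lambda\otimes V$ is simple. So only one class mod $m$ is addable, and $\lambda$ is a rectangle.

(b) Suppose $\mu_s<\lambda_s$. If $\mu_{s-1}=\mu_s$, then also $\mu_{s-1}<\lambda_{s-1}$. Decreasing $s$, we reach an index addable for $\mu$ with $\mu+e_s\le\lambda$. Now induct on $|\lambda|-|\mu|$.

(c) We have $k\le\lambda_{s-1}-\lambda_s\le p-m<p$. By (3), $\operatorname{Hom}(V_{\lambda+ke_s},V_\lambda\otimes V^{\otimes k})$ is one-dimensional. The symmetric group $S_k$ acts on it trivially or by the sign. For $k\ge2$, the rule (3) for $\Lambda^kV$ excludes the sign. ∎

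For representations $M,M'$ of $GL(L_m)$, let $\Omega\in\operatorname{End}(M\otimes M')$ be the action of the tensor $\mathbf 1\to\mathfrak{gl}(L_m)^{\otimes2}$ dual to the trace form. Classically this tensor is $\sum E_{ab}\otimes E_{ba}$.

**Lemma 2.2.** *The operator $\Omega$ acts on $V_{\lambda+e_s}\subset V\otimes V_\lambda$ by $\lambda_s-s+1$, and on $V_{\lambda-e_r}\subset V^*\otimes V_\lambda$ by $-(\lambda_r-r+m)$.*

Modulo $p$, these numbers depend only on $s$ and $r$ modulo $m$.

*Proof.* For both $GL_m$ and $GL(L_m)$, the operator $\Omega$ is natural and satisfies the Leibniz rule in each argument. It is the symmetry on $V\otimes V$ and $V^*\otimes V^*$, and it is $-\mathrm{coev}\circ\mathrm{ev}$ on the mixed products. Since $m<p$, every tilting module is a summand of a sum of mixed tensor powers. Hence the functor in (F2) takes $\Omega$ to $\Omega$.

For $GL_m$ we have $2\Omega=C_{M\otimes M'}-C_M\otimes1-1\otimes C_{M'}$, where the Casimir element $C$ acts on $\Delta(\lambda)$ by $\sum_i\lambda_i(\lambda_i+m+1-2i)$. Substituting gives the stated values. ∎

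## 3. Highest weights

Write $\mathfrak g=\mathfrak g_0\oplus W$, where $\mathfrak g_0=\bigoplus_m\mathrm{Mat}_{n_m}(\Bbbk)$ and $W$ has no summand $\mathbf 1$. Put $R=\Bbbk[\mathfrak g_0]$. Then $S(\mathfrak g^*)=R\otimes S(W^*)$, and $S(W^*)$ has finite length by (F1).

Let $A$ be a commutative ind-algebra in $\mathrm{Ver}_p$ and put $A_0=\operatorname{Hom}(\mathbf 1,A)$. An $A$-linear endomorphism of $A\otimes X$ has the form $g=g_0+w$, where $g_0\in\prod_m\mathrm{Mat}_{n_m}(A_0)$ and $w$ vanishes modulo a nilpotent ideal. So $g$ is invertible if and only if $g_0$ is. Hence
$$\mathcal O(G)=R[D^{-1}]\otimes S(W^*),\qquad D=\prod_m\det\nolimits_m,\tag{4}$$
where $\det_m$ is the determinant on $\mathrm{Mat}_{n_m}$.

The same criterion applies to principal block submatrices of $g$. By Gaussian elimination, multiplication identifies $U^-\times T\times U$ with the subfunctor where all leading principal blocks are invertible. Its coordinate algebra is obtained from (4) by inverting some non-zero elements of the domain $R$. Therefore
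$$\mathcal O(G)\longrightarrow\mathcal O(U^-\times T\times U)\quad\text{is injective.}\tag{5}$$

Order multidegrees lexicographically. For a non-zero representation $M$, let $\operatorname{top}M$ be its component of largest multidegree. The group $U$ acts by the identity plus terms that strictly raise the multidegree, and $U^-$ acts by the identity plus terms that strictly lower it. In particular $\operatorname{top}M\subset M^U$. Also $\operatorname{top}(M\otimes M')=\operatorname{top}M\otimes\operatorname{top}M'$.

**Proposition 3.1.** *If $M$ is simple, then $M^U=\operatorname{top}M$ is a simple representation of $T$, and it determines $M$. A weight $\boldsymbol\lambda$ is integrable if and only if $V_{\boldsymbol\lambda}\subset M^U$ for some representation $M$.*

*Proof.* Let $M$ be any representation and $N\subset M^U$ a simple $T$-subrepresentation. The subrepresentation $\langle N\rangle$ generated by $N$ is the smallest subobject $M'$ such that the coaction sends $N$ into $M'\otimes\mathcal O(G)$. By (5), it is generated by $N$ under $U^-$. Thus $\operatorname{top}\langle N\rangle=N$.

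If $M$ is simple, this gives $N=\operatorname{top}M$ for every such $N$, so $M^U=\operatorname{top}M$ is simple. In general, it shows that $\langle N\rangle$ has a composition factor with top $N$.

Finally, suppose that simple representations $M$ and $M'$ have the same top $N$. The diagonal copy of $N$ generates a proper subrepresentation of $M\oplus M'$ that surjects onto both summands. Hence $M\cong M'$. ∎

**Proposition 3.2.**

(a) *If $\boldsymbol\lambda$ and $\boldsymbol\mu$ are integrable, so is every weight occurring in $V_{\boldsymbol\lambda}\otimes V_{\boldsymbol\mu}$.*

(b) *If $\boldsymbol\lambda$ is integrable and $i<j$, then $(\lambda^i,\lambda^j)$ is integrable for $GL(X_i\oplus X_j)$. Every weight of $L(\lambda^i,\lambda^j)$ has the form $(\mu^i,\mu^j)$ for a weight $\boldsymbol\mu$ of $L(\boldsymbol\lambda)$.*

(c) *If $\boldsymbol\lambda$ is integrable and $m_j=m_{j+1}$, then $|\lambda^j|\ge|\lambda^{j+1}|$.*

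(d) *If for each $m$ the part of $\boldsymbol\lambda$ belonging to $L_m^{\oplus n_m}$ is integrable for $GL(L_m^{\oplus n_m})$, then $\boldsymbol\lambda$ is integrable.*

*Proof.* (a) Consider the top of $L(\boldsymbol\lambda)\otimes L(\boldsymbol\mu)$.

(b) Put $T'=\prod_{k\ne i,j}GL(X_k)$ and $V'=\boxtimes_{k\ne i,j}V_{\lambda^k}$. Then $(L(\boldsymbol\lambda)\otimes V'^*)^{T'}$ is a representation of $GL(X_i\oplus X_j)$. It is compatible with $\pi$ because $T'$ acts trivially on it. Its weights have the stated form, and it contains a copy of $V_{\lambda^i}\boxtimes V_{\lambda^j}$ fixed by the upper unitriangular subgroup. Apply Proposition 3.1.

(c) The permutation matrix exchanging $X_j$ and $X_{j+1}$ permutes the multidegrees of $L(\boldsymbol\lambda)$.

(d) Let $H=\prod_mGL(L_m^{\oplus n_m})$, and let $Q^\pm$ be the corresponding block unitriangular groups. Since $g_0$ is block diagonal, Gaussian elimination gives $G=Q^+\times H\times Q^-$ as schemes. By (F1), $\mathcal O(Q^+)$ has finite length.

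Let $N$ be the exterior product of the given simple representations, with trivial action of $Q^-$. The induced module
$$M=(\mathcal O(G)\otimes N)^{HQ^-}\cong\mathcal O(Q^+)\otimes N$$
has finite length. The canonical action of $\pi$ on $\mathcal O(G)$ is conjugation through $\varepsilon$, and $\varepsilon$ lands in $H$. So on $M$ the canonical action is left translation through $\varepsilon$, and $M$ is a representation. Finally $M^{Q^+}\cong N$ as representations of $H$, so $V_{\boldsymbol\lambda}\subset M^U$. ∎

## 4. Theorem A: necessity

In this section $X=X_1\oplus X_2$ with $X_1=L_m$ and $X_2=L_{m'}$. For a weight $(\lambda,\mu)$ put
$$\kappa(r,s)=(\lambda_r-r+m)-(\mu_s-s+1).$$

**Lemma 4.1.** *Let $(\lambda,\mu)$ be integrable, let $r$ be removable for $\lambda$, and let $s$ be addable for $\mu$. If $p\nmid\kappa(r,s)$, then $(\lambda-e_r,\mu+e_s)$ is a weight of $L(\lambda,\mu)$.*

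*Proof.* Put $M=L(\lambda,\mu)$ and $N=\operatorname{top}M$. Let $\mathfrak n^+=X_1\otimes X_2^*$ and $\mathfrak n^-=X_2\otimes X_1^*\cong(\mathfrak n^+)^*$. Acting first by $\mathfrak n^-$ and then by $\mathfrak n^+$ gives a $T$-map
$$\Theta:\ \mathfrak n^-\otimes N\longrightarrow M'\longrightarrow(\mathfrak n^+)^*\otimes N=\mathfrak n^-\otimes N,$$
where $M'$ is the component of $M$ of multidegree $(|\lambda|-1,|\mu|+1)$.

Since $\mathfrak n^+$ kills $N$, the map $\Theta$ is determined by the bracket $\mathfrak n^+\otimes\mathfrak n^-\to\mathfrak{gl}(X_1)\oplus\mathfrak{gl}(X_2)$, which is the difference of two contractions. In matrix-unit notation, with indices $a,c$ for $X_1$ and $b,d$ for $X_2$,
$$\Theta(E_{ba}\otimes v)=\sum_{c,d}E_{dc}\otimes[E_{cd},E_{ba}]v=\sum_cE_{bc}\otimes E_{ca}v-\sum_dE_{da}\otimes E_{bd}v.$$
Here the sums denote coevaluations. The computation uses only the duality identities, so it is valid in $\mathrm{Ver}_p$.

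Identify $\mathfrak n^-\otimes N$ with $(X_1^*\otimes V_\lambda)\boxtimes(X_2\otimes V_\mu)$. The formula says that $\Theta=-\Omega\boxtimes1-1\boxtimes\Omega$. By Lemma 2.2, $\Theta$ acts on $V_{\lambda-e_r}\boxtimes V_{\mu+e_s}$ by $\kappa(r,s)$. If this scalar is non-zero, that summand injects into $M'$. ∎

**Lemma 4.2.** *Let $(\lambda,\mu)$ be integrable and let $s$ be addable for $\mu$. If $p\nmid\kappa(r,s)$ for every $r$ removable for $\lambda$, then $(\lambda,\mu+e_s)$ is integrable.*

*Proof.* Keep the notation above. Let $t$ be the number of removable classes $r$ mod $m$, and put $Y=V_\lambda\boxtimes V_{\mu+e_s}$.

The top of $M\otimes X$ is $N\otimes X_1$. The next multidegree component is
$$Z=(N\otimes X_2)\oplus(M'\otimes X_1).$$
The first summand contains $Y$ once. By Lemma 4.1 and (3), the second contains $Y$ at least $t$ times.

The action of $\mathfrak n^+$ gives a $T$-map
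$$Z\longrightarrow(\mathfrak n^+)^*\otimes N\otimes X_1=(V_\lambda\otimes X_1^*\otimes X_1)\boxtimes(V_\mu\otimes X_2).$$
The multiplicity of $Y$ in the target is $\dim\operatorname{End}(V_\lambda\otimes X_1^*)=t$. Hence the kernel contains $Y$.

For degree reasons, the coaction of $\mathcal O(U)=S((\mathfrak n^+)^*)$ on $Z$ has no terms of degree at least $2$. So the kernel is $U$-invariant, and Proposition 3.1 applies. ∎

**Proposition 4.3.** *If $m=m'$ and $(\lambda,\mu)$ is integrable, then $\lambda\rhd\mu$.*

*Proof.* The tops of $X$ and $X^*$ are $X_1$ and $X_2^*$. By Proposition 3.2(a) and Lemma 2.1(b), integrability is therefore preserved when we increase $\lambda$ or decrease $\mu$.

Put $\gamma=\delta\psi^{1-m}$, so that $(\gamma\lambda)_r=\lambda_{r+m-1}+1$. Suppose that $\lambda\rhd\mu$ fails. By (2) this means $\mu\ge\gamma\lambda$. Hence $(\lambda,\gamma\lambda)$ is integrable.

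*Step 1: $(\lambda',\gamma\lambda')$ is integrable for every $\lambda'\ge\lambda$.*

By Lemma 2.1(b), it suffices to treat $\lambda'=\lambda+e_t$. Then $\gamma\lambda'=\gamma\lambda+e_s$ with $s=t-m+1$. Put $a_r=\lambda_r-r$. For the weight $(\lambda,\gamma\lambda)$ we compute
$$\kappa(r,s)=a_r-(a_t+1).$$
The sequence $(a_r)$ is strictly decreasing. Its set of values is stable under adding $\pm p$, because $a_{r+m}=a_r-p$. Since $t$ is addable, $a_{t-1}\ge a_t+2$, so $a_t+1$ is not a value. Thus $p\nmid\kappa(r,s)$ for all $r$.

By Lemma 4.2, $(\lambda,\gamma\lambda')$ is integrable. Increasing the first component gives the claim.

*Step 2: a contradiction.*

By Step 1 we may assume that $\lambda=(c,\dots,c)$ for some large $c$, and that
$$\mu=\gamma\lambda=\bigl(c+1,\ c+1-(p-m),\ \dots,\ c+1-(p-m)\bigr).$$
Raise $\mu_2$ to $c+1$ one unit at a time, then $\mu_3$, and so on up to $\mu_m$. All intermediate vectors lie in $P_m$.

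The only removable class for $\lambda$ is $r=m$. Before each step in row $s$ we have $c+1-(p-m)\le\mu_s\le c$ and $2\le s\le m$. Hence
$$1\le s-1\le\kappa(m,s)=c-\mu_s+s-1\le p-m+s-2\le p-2.$$
So Lemma 4.2 applies at each step, and $((c,\dots,c),(c+1,\dots,c+1))$ is integrable. This contradicts Proposition 3.2(c). ∎

Together with Proposition 3.2(b), this proves necessity in Theorem A.

## 5. Theorem A: sufficiency

By Proposition 3.2(d), we may assume that $X=L_m^{\oplus n}$.

If $m\in\{1,p-1\}$, then $G$ is the ordinary group $GL_n$, and every element of $P_m$ is a rectangle, determined by its degree. The hypothesis implies (1). The classical simple module with this highest weight is the required representation, after tensoring with $L_{p-1}$ if $m=p-1$ and the total degree is odd.

Now let $2\le m\le p-2$. The last non-zero exterior and symmetric powers of $V$ are $\Lambda^mV=V_{\delta\varnothing}$ and $S^{p-m}V=V_{\psi\varnothing}$. The exterior and symmetric algebras of $X$ are the tensor products of those of the $X_j$. So for $1\le j\le n$, $0\le k\le m$ and $0\le l\le p-m$,
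$$\begin{aligned}\operatorname{top}\Lambda^{(j-1)m+k}X&=V_{\delta\varnothing}^{\boxtimes(j-1)}\boxtimes\Lambda^kV\boxtimes\mathbf 1^{\boxtimes(n-j)},\\ \operatorname{top}S^{(j-1)(p-m)+l}X&=V_{\psi\varnothing}^{\boxtimes(j-1)}\boxtimes S^lV\boxtimes\mathbf 1^{\boxtimes(n-j)}.\end{aligned}\tag{6}$$
The representations $\Lambda^{nm}X$ and $S^{n(p-m)}X$ equal their tops, so they are invertible. Taking products of them and their duals shows that $(\gamma\varnothing,\dots,\gamma\varnothing)$ is integrable for every $\gamma\in\Gamma$.

**Lemma 5.1.** *Let $\sigma\in\Gamma$ and $\alpha\in P_m$ satisfy $\varnothing\le\alpha\le\sigma\varnothing$. Then $(\sigma\varnothing,\dots,\sigma\varnothing,\alpha,\varnothing,\dots,\varnothing)$, with $\alpha$ in any position $j$, is integrable.*

*Proof.* Write $\sigma=\delta^a\psi^b$ with $0\le b<m$. Then $(\alpha_1,\dots,\alpha_m)$ is a partition with $0\le\alpha_{b+1}\le a$.

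Build its Young diagram in $a+b$ steps, some of which may be empty. First add columns $1,\dots,a$, one at a time. Then complete rows $1,\dots,b$, one at a time.

All intermediate diagrams lie in $P_m$. In the first stage this holds because $\min(\alpha_1,i)-\min(\alpha_m,i)\le\alpha_1-\alpha_m$. In the second stage it holds because row $m$ is already complete.

By (3) and Lemma 2.1(c),
$$V_\alpha\subset\Lambda^{k_1}V\otimes\dots\otimes\Lambda^{k_a}V\otimes S^{l_1}V\otimes\dots\otimes S^{l_b}V$$
with $0\le k_i\le m$ and $0\le l_i\le p-m$. Take the tensor product of the corresponding $a+b$ representations in (6). By Lemma 2.1(a), its top contains the required weight. ∎

Suppose now that $\lambda^j\rhd\lambda^{j+1}$ for all $j$. By (2) there are $\gamma_0,\dots,\gamma_n\in\Gamma$ with
$$\gamma_{j-1}\varnothing\ge\lambda^j\ge\gamma_j\varnothing\qquad(1\le j\le n),$$
where $\gamma_0$ and $\gamma_n^{-1}$ are large powers of $\delta$. Apply Lemma 5.1 in position $j$ to $\sigma_j=\gamma_{j-1}\gamma_j^{-1}$ and $\alpha^j=\gamma_j^{-1}\lambda^j$.

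Tensor together the resulting $n$ weights and $(\gamma_n\varnothing,\dots,\gamma_n\varnothing)$. By Lemma 2.1(a) the product is a simple representation of $T$, and its $i$th component is
$$\sigma_{i+1}\cdots\sigma_n\gamma_n\alpha^i=\gamma_i\alpha^i=\lambda^i.$$
By Proposition 3.2(a), $\boldsymbol\lambda$ is integrable. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

In this section a *$G$-module* has finite length in $\mathrm{Ver}_p$ but need not be compatible with $\pi$.

### The Frobenius map

We recall its construction; compare [K]. For a commutative ind-algebra $A$, let $I$ be the ideal generated by its non-trivial simple subobjects. Then $I\cap A_0$ is spanned by elements of the form $\mathbf 1\to Y\otimes Y^*\to A\otimes A\to A$, with $Y$ simple and non-trivial. Their $p$th powers vanish because $S^pY=0$. So $x\mapsto x^p$ induces a ring homomorphism $A/I\to A_0$.

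The composite $G(A)\to G(A/I)=G_0(A/I)\to G_0(A_0)$ defines a homomorphism $F:G\to G_0$. It sends $g_0+w$ to the entrywise $p$th power of $g_0$. In particular $\mathfrak g$ acts trivially on every pullback $F^*E$.

A point $z\in\pi(A)$ acts on $\Pi=L_{p-1}$ by some $u\in A_0$ with $u^2=1$. By the fusion rules, it acts on $L_m$ modulo $I$ by $u^{m-1}$. Thus $F(\varepsilon(z))$ is the central element $(u^{m-1})_m$ of $G_0$. It follows that
$$E(\nu)^{[1]}:=F^*E(\nu)\otimes\Pi^{\otimes e},\qquad e\equiv\sum_j(m_j-1)\nu_j\pmod2,$$
with trivial $G$-action on $\Pi$, is a representation.

A weight line of $E(\nu)$ of weight $\nu'$ gives an invertible representation of $T$ of multidegree $p\nu'$. By Lemma 2.1(a), this is $V_{\chi^{\nu'}\mathbf 0}$, where $\mathbf 0=(\varnothing,\dots,\varnothing)$.

### Two lemmas

The first lemma also follows from the theory of Harish-Chandra pairs [V2]. We give a direct proof.

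**Lemma 6.1.** *A subobject $M'$ of a $G$-module $M$ that is stable under $\mathfrak g$ and $G_0(\Bbbk)$ is a $G$-submodule.*

*Proof.* Let $C$ be the image of the matrix coefficient map $(M/M')^*\otimes M'\to\mathcal O(G)$. We must show that $C=0$.

Use the coordinates $g=g_0(1+w)$ to write $\mathcal O(G)=\mathcal O(G_0)\otimes S(W^*)$. Let $J$ be the nilpotent ideal generated by $W^*$. Since $G_0$ is reduced, $C\subset J$.

Infinitesimal right translation by $W$ gives a map $\partial:\mathcal O(G)\to W^*\otimes\mathcal O(G)$. Since $M'$ is $\mathfrak g$-stable, $\partial C\subset W^*\otimes C$. For $\eta^2=0$ we have
$$g_0(1+w)(1+\eta y)=g_0(1+w+\eta y+\eta wy),$$
and the last term vanishes at $w=0$. So the map $J^i/J^{i+1}\to W^*\otimes J^{i-1}/J^i$ induced by $\partial$ is the $\mathcal O(G_0)$-linear extension of the differential
$$\mathrm d:S^i(W^*)\to W^*\otimes S^{i-1}(W^*).$$

This differential is injective for $i\ge1$. To see this, decompose $W^*=\bigoplus_aY_a$ into simple objects. By (F1), every non-zero summand $\bigotimes_aS^{i_a}(Y_a)$ of $S(W^*)$ has all $i_a<p$. Composing $\mathrm d$ with the projection to $Y_a$ and then with multiplication gives the operator acting on this summand by $i_a$. The common kernel of these operators is $S^0(W^*)$.

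Hence $C\subset J^i$ implies $C\subset J^{i+1}$ for $i\ge1$. So $C=0$. ∎

**Lemma 6.2.** *Every simple representation $M$ is isomorphic to $L(\boldsymbol\mu)\otimes E(\nu)^{[1]}$ for some dominant $\nu$ and some $L(\boldsymbol\mu)$ that is simple over $\mathfrak g$.*

*Proof.* The group $G_0(\Bbbk)$ permutes the finitely many isotypic components of the $\mathfrak g$-socle of $M$. It is generated by tori, which are divisible groups, so it preserves each component. By Lemma 6.1, $M\cong N\otimes E$ as a $\mathfrak g$-module, where $N$ is simple and $E$ is a vector space. By Schur's lemma, $\operatorname{End}_{\mathfrak g}(M)=\operatorname{End}(E)$.

Conjugation on this algebra gives a homomorphism of algebraic groups $G_0\to PGL(E)$. Its differential is zero, since $\mathfrak g_0$ commutes with $\operatorname{End}_{\mathfrak g}(M)$. So it is trivial on the Frobenius kernel, and it has the form $\bar\theta\circ F$ for some $\bar\theta:G_0\to PGL(E)$.

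The map $\bar\theta$ lifts to a homomorphism $\theta:G_0\to GL(E)$. Indeed, the pullback of $GL(E)$ is a reductive central extension $\tilde G$ of $G_0$ by $\mathbb G_m$. Its derived group maps isomorphically onto the simply connected group $\prod_mSL_{n_m}$. So $\mathbb G_m$ embeds in the torus $\tilde G/[\tilde G,\tilde G]$, and a retraction of this embedding splits the extension.

For $x\in G_0(\Bbbk)$, the operator $x\circ(1\otimes\theta(Fx))^{-1}$ on $M$ commutes with $\operatorname{End}(E)$. Thus $x$ acts as $x_N\otimes\theta(Fx)$ for some automorphism $x_N$ of the object $N$. Consequently
$$N'=N\otimes\mathrm{id}_E\ \subset\ N\otimes E\otimes E^*=M\otimes(F^*E)^*$$
is stable under $G_0(\Bbbk)$ and $\mathfrak g$. By Lemma 6.1 it is a $G$-submodule. Evaluation gives an isomorphism of $G$-modules $N'\otimes F^*E\cong M$.

Since $M$ is simple, $E\cong E(\nu)$ for some $\nu$. The module $N'\otimes\Pi^{\otimes e}$ is contained in $M\otimes(E(\nu)^{[1]})^*$, so it is a representation. It is simple over $\mathfrak g$, and it is the required $L(\boldsymbol\mu)$. ∎

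### Proof of the theorem

For $\alpha,\beta\in P_m$ put
$$h(\alpha,\beta)=\max\{k\in\mathbb Z:\chi^{-k}\alpha\rhd\beta\}.$$
The map $\chi$ raises every entry by at least $1$. So by (2) the maximum exists, and $\alpha\rhd\beta$ holds if and only if $h(\alpha,\beta)\ge0$. Moreover
$$h(\chi^a\alpha,\chi^b\beta)=h(\alpha,\beta)+a-b.\tag{7}$$

Consider the numbers $h(\lambda^j,\lambda^{j+1})$ with $m_j=m_{j+1}$. By Theorem A, $\boldsymbol\lambda$ is integrable exactly when they are all non-negative. It is restricted exactly when they are all zero. By (7), every $\mathbb Z^n$-orbit of weights contains a restricted weight $\boldsymbol\lambda$, unique up to applying $\chi^\nu$ with $\nu$ constant on each isotypic block. The integrable weights in the orbit are the $\chi^\nu\boldsymbol\lambda$ with $\nu$ dominant.

Let $\boldsymbol\lambda$ be restricted, and apply Lemma 6.2 to $L(\boldsymbol\lambda)$. Comparing tops gives $\boldsymbol\lambda=\chi^\nu\boldsymbol\mu$. Hence, whenever $m_j=m_{j+1}$,
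$$0=h(\mu^j,\mu^{j+1})+(\nu_j-\nu_{j+1}).$$
Both terms are non-negative. So $\nu$ is constant on blocks, $\dim E(\nu)=1$, and $L(\boldsymbol\lambda)$ is simple over $\mathfrak g$.

Now let $\nu$ be any dominant weight. The $\mathfrak g$-submodules of $L(\boldsymbol\lambda)\otimes E(\nu)^{[1]}$ correspond to subspaces of $E(\nu)$. Such a submodule is $G$-stable only if the subspace is stable under $F(G_0(\Bbbk))=G_0(\Bbbk)$. So the tensor product is simple. Its top is $V_{\chi^\nu\boldsymbol\lambda}$, which proves (a).

Finally, this tensor product is simple over $\mathfrak g$ exactly when $\dim E(\nu)=1$, that is, when $\chi^\nu\boldsymbol\lambda$ is restricted. This proves (b). ∎

## 7. Proof of Theorem C

First note that the representation $V_\alpha$ of $GL(L_m)$ is polynomial if and only if $\alpha\ge\varnothing$. By (3) and Lemma 2.1(b), the latter condition says that $V_\alpha$ occurs in a tensor power of $V$, so it is sufficient. Conversely, the coefficients of $V_\alpha$ form the simple representation $V_\alpha^*\boxtimes V_\alpha$ of $GL(L_m)\times GL(L_m)$. If this lies in $S^d(V^*\boxtimes V)$, then $V_\alpha$ occurs in $V^{\otimes d}$.

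For $m$ with $n_m>0$, let
$$\mathcal O_m=R\bigl[(D/\det\nolimits_m)^{-1}\bigr]\otimes S(W^*)\subset\mathcal O(G)$$
be the subalgebra of functions with no pole along $\det_m=0$. The $\det_m$ are distinct primes of the polynomial ring $R$, so $\bigcap_m\mathcal O_m=S(\mathfrak g^*)$.

The algebra $\mathcal O_m$ represents the endomorphisms whose reduction modulo the ideal $I$ of §6 is invertible on every isotypic block except possibly that of $L_m$. These form a monoid containing $G$. So $\mathcal O_m$ is stable under left and right translation by $G$.

**Proposition 7.1.** *Suppose that $X_n=L_m$, and let $M=L(\boldsymbol\lambda)$. The following are equivalent:*

1. *The matrix coefficients of $M$ lie in $\mathcal O_m$.*
2. *$\mu^j\ge\varnothing$ for every weight $\boldsymbol\mu$ of $M$ and every $j$ with $m_j=m$.*
3. *$\lambda^n\ge\varnothing$.*

*Proof.* Restricting coefficients to $T$ and using the rank one case shows that 1 implies 2. Clearly 2 implies 3.

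Assume 3 and put $N=\operatorname{top}M$. Regard $N^*$ as a multidegree component of $M^*$. At a point $u^-tu$ of $U^-TU$, the coefficients coming from $N^*\otimes N$ are those of $t$ acting on $N$.

Consider the endomorphisms of $X$ whose *proper* leading principal blocks are invertible. They are represented by $R[D'^{-1}]\otimes S(W^*)$, where $D'$ is a product of minors and is not divisible by $\det_m$. Each of them factors uniquely as
$$u^-\operatorname{diag}(t_1,\dots,t_{n-1},y)\,u,$$
with the $t_i$ invertible and $y$ an arbitrary endomorphism of $X_n$.

Since $V_{\lambda^n}$ is polynomial, the coefficients coming from $N^*\otimes N$ extend to all these endomorphisms. So they lie in
$$\bigl(R[D^{-1}]\cap R[D'^{-1}]\bigr)\otimes S(W^*)\subset\mathcal O_m.$$
As $M$ is simple, $N^*\otimes N$ generates $M^*\otimes M$ under $G\times G$. Since $\mathcal O_m$ is stable under translations, 1 follows. ∎

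Conditions 1 and 2 do not depend on the order of the summands of $X$. Since $\bigcap_m\mathcal O_m=S(\mathfrak g^*)$, Theorem C(a) follows.

*Proof of Theorem C(b).* For $\alpha\in P_m$ put $v(\alpha)=\max\{k:\alpha\ge\chi^k\varnothing\}$. Then $v(\chi\alpha)=v(\alpha)+1$. Since $\chi\varnothing=(p-m+1,1,\dots,1)$, the elements with $v(\alpha)=0$ are the partitions inside an $m\times(p-m)$ box. So $\chi$ has $\binom pm$ orbits on $P_m$, and $\mathbb Z^n$ has $\prod_m\binom pm^{n_m}$ orbits on weights.

For a simple representation $M$ and $n_m>0$, let $v_m(M)$ be the minimum of $v(\mu^j)$ over all weights $\boldsymbol\mu$ of $M$ and all $j$ with $m_j=m$. By Proposition 7.1, $M$ is polynomial if and only if all $v_m(M)\ge0$.

For each $j$ with $m_j=m$, the smallest $j$th coordinate of a weight of $E(\nu)$ is $\min_{m_i=m}\nu_i$. Hence, for restricted $\boldsymbol\lambda$,
$$v_m\bigl(L(\boldsymbol\lambda)\otimes E(\nu)^{[1]}\bigr)=v_m(L(\boldsymbol\lambda))+\min_{m_i=m}\nu_i.\tag{8}$$
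Taking $\nu$ constant on blocks, we see that each $\mathbb Z^n$-orbit contains exactly one restricted weight $\boldsymbol\lambda$ with all $v_m(L(\boldsymbol\lambda))=0$. Let $\mathcal B$ be the set of these weights. The claim follows from Theorem B and (8). ∎

*Proof of Theorem C(c).* Let $L(\boldsymbol\lambda)$ be polynomial of degree $d$. All components of $\boldsymbol\lambda$ are at least $\varnothing$, and the first $n_1$ of them form a partition $\tau$. If $\tau_{n_1}>0$, then $|\tau|=d$ and the remaining components are $\varnothing$, as required.

Suppose that $\tau_{n_1}=0$. Fix $j>n_1$ and put $\mu=\lambda^j$ and $m=m_j$. By Propositions 3.2(b) and 7.1, no weight of the representation $L(0,\mu)$ of $GL(\mathbf 1\oplus L_m)$ has first component $-1$. Lemma 4.1 therefore gives
$$\mu_s-s+1\equiv0\pmod p\qquad\text{for every addable }s.$$

The numbers $\mu_s-s$ strictly decrease with $s$, and they drop by $p$ when $s$ increases by $m$. So different classes of $s$ mod $m$ give different residues mod $p$. Hence only one class is addable, and we can choose $s$ in it with $\mu_s=s-1$. Then $\mu$ equals $s-1$ on $[s,s+m-1]$, that is, $\mu=\chi^{s-1}\varnothing$.

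The exponents obtained in this way are non-negative because $\mu\ge\varnothing$. They are non-increasing along each block by Proposition 3.2(c). So $\boldsymbol\lambda$ has the stated form.

Conversely, take a weight of the stated form, and let $\tau'$ be the transpose of $\tau$. The polynomial representation
$$\bigotimes_i\Lambda^{\tau'_i}X\ \otimes\ E(0;\nu^{(2)};\dots;\nu^{(p-1)})^{[1]}$$
has this weight as its top. So it has the required simple representation as a composition factor. ∎

**Corollary 7.2.** *If $n_m\ge d$ for all $m$, the number of simple polynomial representations of $GL(X)$ of degree $d$ is the coefficient of $q^d$ in*
$$\prod_{i\ge1}\frac1{(1-q^i)(1-q^{pi})^{p-2}}.$$

By [C, Thm. 9.1.1], the simple polynomial representations of degree $d$ correspond to the indecomposable $\Bbbk S_d$-modules that occur as summands of the multiplicity spaces of $X^{\otimes d}$. So this series also counts the indecomposable modules in Coulembier's inductive system for $\mathrm{Ver}_p$. For $p=3$ it recovers Donkin's count of signed Young modules [D].
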